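\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\orpr[2]{\langle#1,#2\rangle}
\newcommand\Z{\mathbb{Z}}
\newcommand\cee{\mathfrak{c}}
\newcommand\pow{\mathcal{P}}
\newcommand\fin{\mathit{fin}}
\newcommand\dom{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[subsection]

\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Katowice problem and the pigeonhole principle]
      {The Katowice problem, autohomeomorphisms of $\omega_0^*$,
       and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chodounsk\'y, Dow, Hart and de Vries proved that if $\omega_0^*$
and~$\omega_1^*$ are homeomorphic then $\omega_0^*$ has a non-trivial
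autohomeomorphism.
We derive their theorem from a single application of the pigeonhole principle,
without any analysis of orbits.

The same argument shows that, under the same hypothesis, the trivial
autohomeomorphisms form a subgroup of index at least~$\cee$.
\end{abstract}

\maketitle

\section*{Introduction}

Can the cardinality of an infinite discrete space be recovered from its
\v{C}ech-Stone remainder?
This question of Turza\'nski is known as the Katowice problem.
By work of Frankiewicz and of Balcar and Frankiewicz
\cite{Frankiewicz,BalcarFrankiewicz} the only two infinite cardinals that could
have homeomorphic remainders are $\aleph_0$ and~$\aleph_1$.
What remains is the following question, which to our knowledge is still open.

\begin{question}
Can one prove in $\mathsf{ZFC}$ that $\omega_0^*$ is not homeomorphic
to~$\omega_1^*$?
\end{question}

One way to attack it is to find out what a homeomorphism would tell us
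about~$\omega_0^*$.
In this spirit Chodounsk\'y, Dow, Hart and de Vries answered a question of
Nyikos~\cite{Nyikos} as follows.

\begin{introthm}[\cite{CDHV}]
If $\omega_0^*$ and $\omega_1^*$ are homeomorphic then $\omega_0^*$ has a
non-trivial autohomeomorphism.
\end{introthm}

Their autohomeomorphism is the shift on $\Z\times\omega_1$, carried over
to~$\omega_0^*$.
To see that it is not induced by a map~$g$ they study the orbits of~$g$: they
treat finite, one-sided and two-sided orbits separately, and determine how these
meet the copies of the rows and columns of $\Z\times\omega_1$.
One can also deduce the theorem from later work of Brian and Farah
\cite[Section~3]{BrianFarah}, who show that the minimal non-empty invariant
clopen sets of a trivial autohomeomorphism of~$\omega_0^*$ are given by the
infinite half-orbits.
There are only countably many of those, whereas the shift has $\aleph_1$ many
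minimal invariant clopen sets.
(Hart and van Mill~\cite{HvMconj} had used the number of such sets to
distinguish conjugacy classes.)
This route also depends on sorting the orbits by type.

The purpose of this note is to give a proof in which orbits do not occur; the
map~$g$ is never even iterated.
We keep the autohomeomorphism of~\cite{CDHV}, and we borrow from that paper the
half-lines and the device of picking an extreme point in every row.
The new step is this.
The copy of each half-line is covered by its image under~$g$, up to a finite
error.
As $\omega_0$ is countable, infinitely many of these errors coincide, so the
union of the corresponding copies has a finite error too.
In $\Z\times\omega_1$ that is impossible.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:proof} contains
the complete proof.
In Section~\ref{sec:more} we record what else the argument yields, and ask a
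question.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be an infinite discrete space.
Its remainder $X^*=\beta X\setminus X$ consists of the free ultrafilters on~$X$,
and for $A\subseteq X$ we write $A^*=\{u\in X^*:A\in u\}$.
We need only the basic facts about this notation, for which see~\cite{vanMill}:
the sets~$A^*$ are precisely the clopen subsets of~$X^*$, we have
$(A\cap B)^*=A^*\cap B^*$, and
\[
A^*\subseteq B^* \quad\text{iff}\quad A\setminus B\text{ is finite.}
\]
In particular every clopen subset of~$B^*$ can be written as~$A^*$ with
$A\subseteq B$.

A bijection~$g$ between two cofinite subsets of~$X$ induces an
autohomeomorphism~$g^*$ of~$X^*$, which satisfies $g^*[A^*]=g[A]^*$ for all
$A\subseteq X$; here $g[A]$ stands for $\{g(a):a\in A\cap\dom g\}$.
The autohomeomorphisms of the form~$g^*$ are the \emph{trivial} ones.

By Stone duality everything below may equally be read as a statement about the
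Boolean algebras $\pow(X)/\fin$ and their automorphisms.

\section{The transferred shift is non-trivial}
\label{sec:proof}

Assume that $\omega_0^*$ and $\omega_1^*$ are homeomorphic.
Since $\Z\times\omega_1$ has cardinality~$\aleph_1$ we can fix a homeomorphism
$\gamma:\omega_0^*\to(\Z\times\omega_1)^*$.
Following~\cite{CDHV} we put
\[
\sigma(n,\alpha)=\orpr{n+1}\alpha
\qquad\text{and}\qquad
\rho=\gamma^{-1}\circ\sigma^*\circ\gamma .
\]
We suppose that $\rho=g^*$ for some bijection~$g$ between cofinite subsets
of~$\omega_0$, and work towards a contradiction.

\subsection{Half-lines in $\Z\times\omega_1$}

The right half $P=\omega_0\times\omega_1$ of $\Z\times\omega_1$ is the disjoint
union of the half-lines $R_\alpha=\omega_0\times\{\alpha\}$.

\begin{claim}\label{claim:left}
If $C\subseteq P$ meets infinitely many~$R_\alpha$ then $C\setminus\sigma[C]$ is
infinite.
\end{claim}

\begin{proof}
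Whenever $C\cap R_\alpha$ is non-empty its leftmost point belongs to
$C\setminus\sigma[C]$.
\end{proof}

\subsection{Their copies in $\omega_0$}

Choose $p\subseteq\omega_0$ with $\gamma[p^*]=P^*$, and then for every
$\alpha<\omega_1$ choose $r_\alpha\subseteq p$ with
$\gamma[r_\alpha^*]=R_\alpha^*$.

\begin{claim}\label{claim:transfer}
If $\gamma[c^*]=C^*$ then $c\setminus g[c]$ is finite iff
$C\setminus\sigma[C]$ is finite.
\end{claim}

\begin{proof}
The two conditions say that $c^*\subseteq\rho[c^*]$ and that
$C^*\subseteq\sigma^*[C^*]$, respectively, and $\gamma$ carries the first
inclusion to the second.
\end{proof}

\subsection{The contradiction}

We have $R_\alpha\setminus\sigma[R_\alpha]=\{\orpr0\alpha\}$, so
$r_\alpha\setminus g[r_\alpha]$ is finite for every~$\alpha$, by
Claim~\ref{claim:transfer}.
There are only countably many finite subsets of~$\omega_0$.
Hence there are a finite set~$F$ and an infinite set $A\subseteq\omega_1$ such
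that $r_\alpha\setminus g[r_\alpha]=F$ for all $\alpha\in A$.
Let $c=\bigcup_{\alpha\in A}r_\alpha$; then
\[
c\setminus g[c]\subseteq
\bigcup_{\alpha\in A}\bigl(r_\alpha\setminus g[r_\alpha]\bigr)=F.
\]
Because $c\subseteq p$ there is $C\subseteq P$ with $\gamma[c^*]=C^*$.
By Claim~\ref{claim:transfer} the set $C\setminus\sigma[C]$ is finite.
But for every $\alpha\in A$ we have $r_\alpha\subseteq c$, hence
$R_\alpha^*\subseteq C^*$, and so $C$ meets~$R_\alpha$.
This contradicts Claim~\ref{claim:left}, and the theorem is proved.
\qed

\section{Some extensions and a question}
\label{sec:more}

We retain the homeomorphism~$\gamma$ and the sets $P$, $R_\alpha$, $p$
and~$r_\alpha$.

\begin{remark}
Apart from the equality $\rho[c^*]=g[c]^*$, all that we used about the operation
$c\mapsto g[c]$ is that it preserves inclusion.
So the proof shows that there is no inclusion-preserving map
$\Phi:\pow(\omega_0)\to\pow(\omega_0)$ such that $\rho[c^*]=\Phi(c)^*$ for
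all~$c$.
\end{remark}

An autohomeomorphism~$\varphi$ of~$\omega_0^*$ is \emph{trivial on} a set
$x\subseteq\omega_0$ if there is a function $g:x\to\omega_0$ such that
$\varphi[c^*]=g[c]^*$ for all $c\subseteq x$.
It is observed in \cite[Section~3]{CDHV} that $\rho$ is not trivial on sets that
almost contain the copies of uncountably many rows.
Our argument gives this as well, and it allows every row to move at its own
speed.
For $f:\omega_1\to\Z$ put
\[
\sigma_f(n,\alpha)=\orpr{n+f(\alpha)}\alpha
\qquad\text{and}\qquad
\rho_f=\gamma^{-1}\circ\sigma_f^*\circ\gamma ;
\]
thus $\rho$ corresponds to the constant function with value~$1$.

\begin{proposition}\label{prop:local}
Let $f:\omega_1\to\Z$ and $x\subseteq\omega_0$ be such that the set
$B=\{\alpha:f(\alpha)>0\text{ and }r_\alpha^*\subseteq x^*\}$ is uncountable.
Then $\rho_f$ is not trivial on~$x$.
\end{proposition}

\begin{proof}
Suppose that $g:x\to\omega_0$ witnesses triviality.
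Then Claim~\ref{claim:transfer} holds, with the same proof, for $c\subseteq x$
and with $\sigma_f$ in place of~$\sigma$.
For $\alpha\in B$ we replace $r_\alpha$ by $r_\alpha\cap x$, which does not
change~$r_\alpha^*$.
For these~$\alpha$ the set $R_\alpha\setminus\sigma_f[R_\alpha]$ has $f(\alpha)$
points, so $r_\alpha\setminus g[r_\alpha]$ is finite.
Take an infinite set $A\subseteq B$ on which this finite set is constant, let
$c=\bigcup_{\alpha\in A}r_\alpha$, and take $C\subseteq P$ with
$\gamma[c^*]=C^*$.
As before $c\setminus g[c]$ is finite, and hence so is
$C\setminus\sigma_f[C]$.
Yet the latter set contains the leftmost point of $C\cap R_\alpha$ for every
$\alpha\in A$.
\end{proof}

The possible values of the index in the next statement are the subject of
Question~1 in~\cite{HvMproblems}.

\begin{corollary}
If $\omega_0^*$ and $\omega_1^*$ are homeomorphic then the subgroup of trivial
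autohomeomorphisms has index at least~$\cee$ in the autohomeomorphism group
of~$\omega_0^*$.
\end{corollary}

\begin{proof}
Partition $\omega_1$ into $\aleph_0$ many uncountable pieces and consider the
$\cee$~many functions $f:\omega_1\to\{0,1\}$ that are constant on every piece.
Given two of them, we can name them $f$ and~$f'$ in such a way that $f-f'$ is
positive on some piece.
By Proposition~\ref{prop:local}, with $x=\omega_0$, the map
$\rho_{f'}^{-1}\circ\rho_f=\rho_{f-f'}$ is non-trivial.
So the~$\rho_f$ lie in distinct cosets.
\end{proof}

The pigeonhole principle needs uncountably many half-lines, and so our argument
gives no information about the behaviour of~$\rho$ on a single~$r_\alpha$.
We do not know the answer to the following.

\begin{question}
If $\omega_0^*$ and $\omega_1^*$ are homeomorphic, must $\omega_0^*$ have an
autohomeomorphism that is not trivial on any infinite set?
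\end{question}

\end{document}
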